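\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}{\Large \bf Exact quasi-Heisenberg evolution of the flat Universe: can any inflaton potential make the scale factor classical?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quasi-Heisenberg operator equations of a flat Friedmann Universe with one scalar field are solved exactly for a general non-negative potential. The solution refers to a vanishing initial scale factor and to a self-adjoint realization of the initial data that preserves the Friedmann equation. For polynomial potentials it reproduces every order of perturbation theory. It is proved that the dispersion of the logarithm of the scale factor never falls below an explicit positive functional of the wave packet. This bound depends neither on time nor on the potential, and it is the exact infimum over potentials. For the quadratic potential, previously followed to late times only numerically, the limiting dispersion and its large-field asymptotics are derived. For a massless field with a prescribed density $\rho(a)$, a necessary and sufficient condition for the decay of the dispersion is found. The decay is never faster than $1/t$.
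\end{abstract}

\begin{center}
{\small Key words: operator equations of motion, minisuperspace,\\ scale factor dispersion, uncertainty relation}
\end{center}

\section{Introduction}

Inflationary predictions are computed on a classical background, although this background is thought to emerge from a quantum stage. Its classical behaviour is usually attributed to decoherence \cite{kiefer}. One may ask whether a suitable inflaton potential could do the same work alone, by driving the dispersion of the scale factor to zero.

Cherkas and Kalashnikov \cite{ck} studied this question in their quasi-Heisenberg picture, where the equations of motion become operator equations and the constraint is imposed on the initial data. They integrated these equations numerically, to order $\hbar^2$, for the quadratic potential and two wave packets. The dispersion $\sigma$ of $\hat\alpha=\ln\hat a$ grew and then levelled off. It also grew for the other potentials they tried, but it decreased in a model with a decaying cosmological constant.

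The analytic solution is known to first order in the squared mass \cite{ck0}. Later exact solutions in this picture include the polarized Gowdy model \cite{gowdy} and the massless field \cite{evid}. In other schemes, the Heisenberg operators are known for de Sitter space \cite{wa}, and in loop quantum cosmology with a massless field there are inequalities, valid for all states, between the early and late dispersions of the logarithm of the volume \cite{kp}. We know of neither an exact quasi-Heisenberg solution nor a potential-independent bound for a self-interacting field.

Here both are obtained. The main result is that, for every infrared-regular packet $c(k)$ and every $t>0$,
\begin{equation}
\inf_V\,\sigma(\hat\alpha(t))=\sigma_*[c]\ \ge\ \frac{\langle |k|^{-1}\rangle}{6\Delta}>0 . \label{main}
\end{equation}
The variable $k$ is the initial momentum of the field. The quantities $\sigma_*$ and $\Delta$ depend only on the packet and are defined in (\ref{split}) and (\ref{delta}). The result holds in the self-adjoint realization specified in section \ref{s2}, where the effect of this choice is also estimated.

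Several ingredients are borrowed. Classical solutions were labelled by data at the singularity by Foster \cite{foster}. Their late oscillatory regime is well understood \cite{rendall}, and the rescaling symmetry of flat models is familiar from the measure problem \cite{cs}. The doubling of a half-line is Naimark's construction \cite{ag}. The splitting of a variance used in (\ref{split}) is due to Hall \cite{hall}.

The operator equations are solved in section \ref{s2}. Section \ref{s3} proves (\ref{main}) and treats the quadratic potential. Section \ref{s4} determines when a prescribed density suppresses the dispersion. Section \ref{s5} concerns interpretation.

\section{Quantization rules and exact solution of the operator equations}\label{s2}

We set $4\pi G/3=\hbar=1$ and take unit comoving volume. The potential is assumed to satisfy
\begin{equation}
V\in C^2,\qquad V\ge0,\qquad V+|V'|+|V''|\le Ce^{\lambda|\phi|}\ \text{ for some }\lambda<6 . \label{class}
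\end{equation}
This class contains all non-negative polynomials, the cosine potential, and the Starobinsky potential $V_0(1-e^{-2\phi})^2$.

Write $h=\dot\alpha$ and $u=\dot\phi$, omitting hats where no confusion arises. With the symmetric ordering of \cite{ck}, the equations are
\begin{equation}
\dot h=-\tfrac32(h^2+u^2)+3V(\phi),\qquad \dot u=-\tfrac32(hu+uh)-V'(\phi). \label{eom}
\end{equation}
Mean values are taken in the state $a^{-i|k|}c(k)$, $\|c\|=1$, and the initial scale factor $a$ is then sent to zero. After the factor $a^{-i|k|}$ is absorbed into the operators, the initial data read
\begin{equation}
\alpha(0)=\ln a,\quad \phi(0)=X+S\ln a,\quad u(0)=\frac{S|k|}{a^3},\quad h(0)=\frac{|k|}{a^3}+\delta_a . \label{data}
\end{equation}
Here $X=i\partial_k$, $S={\rm sgn}\,k$, and
$\delta_a=\sqrt{k^2/a^6+2V(\phi(0))}-|k|/a^3$. The term $\delta_a$ is dropped in the calculations of \cite{ck}.

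The packets belong to the space $\mathcal D$ of Schwartz functions that vanish at $k=0$ with all their derivatives. Both packets of \cite{ck} are of this kind.

On $\mathcal D$ the operators $X$ and $S$ commute, in agreement with their Dirac bracket. However, $X$ is not essentially self-adjoint there, so a realization has to be chosen. We use the \emph{doubled realization}
\[
L^2(\mathbb R,dk)\otimes\mathbb C^2,\qquad X=i\partial_k,\qquad S={\rm diag}(1,-1),\qquad c\mapsto(c\,1_{k>0},\,c\,1_{k<0}),
\]
in which they still commute. The obvious alternative is the \emph{glued realization}, with the usual $X$ on $L^2(\mathbb R)$ and $S={\rm sgn}\,k$. The two are compared at the end of this section.

\medskip\noindent{\it Classical solutions.}
For $s=\pm1$ and $y\in\mathbb R$ there is a classical solution $\phi=\Phi_s(t,y)$, $\alpha=A_s(t,y)$ of (\ref{eom}) with $h^2=u^2+2V$ and
\begin{equation}
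\Phi_s=y+\tfrac s3\ln t+o(1),\qquad A_s=\tfrac13\ln t+o(1),\qquad 3tu\to s\qquad(t\to0). \label{sing}
\end{equation}
By reflection it suffices to take $s=1$. In the variables $q=2/[3(h+u)]$ and $Z=\phi-\frac13\ln q$, the constrained system is
\begin{equation}
\dot q=1-\tfrac32q^2(3V-V'),\qquad \dot Z=-\tfrac12qV',\qquad q(0)=0,\quad Z(0)=y. \label{qz}
\end{equation}
Its integral form is a contraction for $(q/t,Z)$ near $(1,y)$, with constant $O(t^{2-\lambda/3})$. The solution is therefore unique and continuous in $y$. The difference $h-1/(3t)=O(t^{1-\lambda/3})$ is integrable, which defines $A_s$. Since $\dot h=-3u^2$ and $u^2\le h^2$, the solution exists for all $t>0$, with $h$ non-increasing and $h\ge1/(3t)$.

\medskip\noindent{\it The operator solution.}
Introduce
\[
\ell=\tfrac13\ln(3|k|),\qquad Y=X+S\ell=e^{iSg}Xe^{-iSg},\qquad g=\tfrac k3\bigl(\ln(3|k|)-1\bigr).
\]
The operators $Y$ and $S$ are self-adjoint and commute. The variable $\alpha$ enters (\ref{eom}) only through its derivative. Hence
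\begin{equation}
\boxed{\ \hat\phi(t)=\Phi_S(t,Y),\qquad \hat\alpha(t)=\ell+A_S(t,Y)\ } \label{sol}
\end{equation}
\emph{solves (\ref{eom}) exactly and obeys the Friedmann equation at all times.}

We now derive (\ref{sol}) from the data (\ref{data}). For $w_\pm=h\pm u$, the equations become the operator Riccati equations
\[
\dot w_\pm=-\tfrac32w_\pm^2+F_\pm(\phi),\qquad F_\pm=3V\mp V'.
\]
Put $P_\pm=(1\pm S)/2$ and $v_a(t)=a^3+3|k|t$. The free solution is $w^0_\pm=2P_\pm|k|/v_a$, $\phi^0=X+\frac S3\ln v_a$. The remainders $r_\pm=w_\pm-w_\pm^0$ satisfy
\begin{align}
r_\pm(t)&=G_\pm(t,0)\,\delta_a\,G_\pm(t,0)+\int_0^tG_\pm(t,\tau)\bigl[F_\pm(\phi)-\tfrac32r_\pm^2\bigr](\tau)\,G_\pm(t,\tau)\,d\tau,\label{duh}\\
\phi&=\phi^0+\tfrac12\int_0^t(r_+-r_-)\,d\tau,\qquad \alpha=\tfrac13\ln v_a+\tfrac12\int_0^t(r_++r_-)\,d\tau,\nonumber
\end{align}
where $G_\pm(t,\tau)=P_\mp+P_\pm v_a(\tau)/v_a(t)$ has norm at most one. These equations also make sense at $a=0$, with $\delta_0=0$ and
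\begin{equation}
G_\pm=P_\mp+P_\pm\,\tau/t,\qquad \phi^0=Y+\tfrac S3\ln t. \label{azero}
\end{equation}

\medskip\noindent{\it The limit $a\to0$ for bounded potentials.}
Let $V\ge0$ and its first three derivatives be bounded and continuous. Put
\[
\nu=\sup\,(|V'|-3V)_+,\qquad T_V=\pi/\sqrt{6\nu},
\]
so that $T_V=\infty$ if $|V'|\le3V$. Operator monotonicity of the square root gives
\[
0\le\delta_a\le\sqrt{k^2/a^6+2\sup V}-|k|/a^3 .
\]
Thus $\delta_a$ is uniformly bounded and tends strongly to zero.

We first bound $r_\pm$ on $[0,T]$, $T<T_V$, uniformly in $a$. Equation (\ref{duh}) gives $r_\pm\le\|\delta_a\|+t\sup|F_\pm|$. For small $t$ it also gives a uniform norm bound and $w_\pm\ge-Ct$. Let the scalar function $\omega$ solve $\dot\omega=-\frac32\omega^2-\nu$ with $\omega(t')=-Ct'$ at a small $t'>0$. The difference $D=w_\pm-\omega$ obeys
\[
\dot D=-\tfrac34\bigl[(w_\pm+\omega)D+D(w_\pm+\omega)\bigr]+F_\pm(\phi)+\nu .
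\]
This linear equation has a non-negative source, so $D\ge0$. The life span of $\omega$ tends to $T_V$ as $t'\to0$, and $\|w^0_\pm\|\le2/(3t)$. Hence $\|r_\pm\|\le M$ on $[0,T]$ for some $M$ independent of $a$.

We may therefore replace $r^2$ in (\ref{duh}) by a smooth compactly supported function equal to it on $[-2M,2M]$. A function $f$ with $f,f',f''$ bounded satisfies $\|f(B)-f(B')\|\le C\|B-B'\|$ for self-adjoint $B,B'$ with bounded difference \cite{ap}. The Picard iteration of (\ref{duh}) thus converges in norm on $[0,T]$, uniformly in $a$, to the unique bounded solution.

As $a\to0$, the operators $G_\pm$ converge strongly. The operator $\phi^0$ converges in the strong resolvent sense, because it is $X$ conjugated by a pointwise convergent phase. This convergence survives the addition of bounded, strongly convergent terms, and it implies strong convergence of bounded continuous functions (\cite{rs}, Theorem VIII.20). Each iterate, and hence the solution, therefore converges strongly to its counterpart at $a=0$.

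In the doubled realization the coefficients (\ref{azero}) are functions of $Y$ and $S$, so the limit is a classical solution evaluated at $(Y,S)$. Its constraint $\mathcal C=w_+w_--2V$ is bounded as $t\to0$, since $r_\pm=O(t)$. But $\dot{\mathcal C}=-3h\,\mathcal C$ with $h\sim1/(3t)$, which forces $\mathcal C=0$. Consequently, \emph{for $t<T_V$ and $c\in\mathcal D$, the vectors $\hat\alpha(t)c$ and $\hat\phi(t)c$ converge in norm to those given by (\ref{sol}).} Means and dispersions converge with them.

\medskip\noindent{\it The limit for polynomial potentials.}
Here we understand the problem at finite $a$ as a series in the strength of $V$, as in \cite{ck0}, and put $\delta_a=0$. By (\ref{duh}), each coefficient is a finite sum of iterated integrals of products of $G_\pm$ and $\phi^0$. These are differential operators preserving $\mathcal D$, so they do not depend on the realization.

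For $j\ge1$, the derivatives $\partial_k^jG_\pm$ and $\partial_k^j\ln v_a$ are $O(|k|^{-j})$, uniformly in $a$ and the times. Also $|\ln v_a|\le C(1+|\ln t|+|\ln|k||)$ for $a\le1$. Dominated convergence on $\mathcal D$ lets us set $a=0$ in each coefficient. The recursion then becomes the commutative one obeyed by the Taylor coefficients of $\Phi_s$ and $A_s$. Thus \emph{the divergences cancel in every order, and the resulting series is the expansion of (\ref{sol}).}

From now on (\ref{sol}) defines the evolution for all potentials (\ref{class}) and all $t>0$.

\medskip\noindent{\it Dependence on the realization.}
First, every realization in which $Y$ and $S$ commute gives the same mean and dispersion of $\hat\alpha$. Take a packet supported on one half-line. For one sign of $\tau$, the operator $e^{i\tau Y}$ shifts it away from $k=0$, up to a known phase, and keeps it in $\mathcal D$. This fixes the matrix elements of $e^{i\tau Y}$ on $\mathcal D$ for that sign, and taking adjoints fixes them for the other sign. The matrix elements of all functions of $(Y,S)$ on $\mathcal D$ are therefore fixed, and $\ell\mathcal D\subset\mathcal D$.

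Second, the glued realization violates the Friedmann equation. Let $V$ be bounded as above and non-constant, and put $B(t)=P_+V(\phi^0(t))P_-$. Its norm $\|P_+V(X)P_-\|$ is positive and independent of $t$. At $a=0$, equation (\ref{duh}) gives
\[
P_+(h^2-u^2-2V)P_-=\frac2{t^2}\int_0^t\tau B(\tau)\,d\tau-2B(t)+O(t^2).
\]
The norm of the right side is at least $\|B\|-O(t^2)$. This is our reason for preferring the doubled realization.

Third, the two realizations nearly agree away from $k=0$. Let $V\ge0$ be the Fourier transform of a finite measure with all absolute moments finite, let $t<T_V$, and let $c$ vanish for $|k|<\kappa$. Then, for every $n$,
\begin{equation}
|\sigma_{\rm glued}(\hat\alpha(t))-\sigma(\hat\alpha(t))|\le C_n(V,t)\,\kappa^{-n}. \label{glue}
\end{equation}
To prove this, work in $L^2(\mathbb R)$ at $a=0$, and mark by a tilde the solution with the same $Y$ but with $S$ replaced by $1$. Let $\varpi=\min\{(1+k_+)^n,L\}$, where $L$ is a cutoff.

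The block of a function $f(Y)$ between unit $k$-intervals at distance $j$ has norm at most $C(1+j)^{-n-2}\|f\|_{C^{n+2}}$. Schur's test then gives
\begin{equation}
\|\varpi^{-1}f(Y)\varpi\|\le C\|f\|_{C^{n+2}} \label{schur}
\end{equation}
uniformly in $L$. Differentiating the scalar equation (\ref{duh}) and using Gronwall's inequality shows that $\tilde r_\pm$ have bounded $y$-derivatives of all orders. So (\ref{schur}) applies to $\tilde r_\pm$ and $F_\pm(\tilde\phi)$, and to $e^{i\eta\tilde\phi}$ with a bound polynomial in $\eta$.

Subtract the two versions of (\ref{duh}), keeping tilded factors to the right of each difference, and use
\[
e^{i\xi\phi}-e^{i\xi\tilde\phi}=i\int_0^\xi e^{i(\xi-\eta)\phi}(\phi-\tilde\phi)e^{i\eta\tilde\phi}\,d\eta .
\]
The coefficients (\ref{azero}) differ by multiples of $P_-$, and $P_-\varpi=P_-$. Hence $d(t)=\sum_\pm\|(r_\pm-\tilde r_\pm)\varpi\|$ satisfies
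\[
d(t)\le C\int_0^t\bigl(1+|\ln\tau|+d(\tau)\bigr)\,d\tau,
\]
and is bounded uniformly in $L$.

It follows that $(\alpha-\tilde\alpha)P_+c=O(\kappa^{-n})$. By (\ref{schur}), also $P_-\tilde\alpha P_+c=O(\kappa^{-n})$. The pair $(\tilde\alpha,P_+c)$ is unitarily equivalent to the upper component of the doubled realization. The mirror estimates hold for $P_-c$, so the two halves remain orthogonal to the same accuracy. Since $\sigma=\min_\mu\|(\alpha-\mu)c\|$, this proves (\ref{glue}).

\section{Dispersion of the scale factor for general and quadratic potentials}\label{s3}

In the representation where $Y$ and $S$ are diagonal, the packet is the pair of Schwartz functions
\[
\psi_s(y)=\frac1{\sqrt{2\pi}}\int_{sk>0}c(k)\,e^{iky-isg(k)}\,dk,\qquad s=\pm1,
\]
and $k=-i\partial_y$. Let $p$ be the probability measure $|\psi_s(y)|^2dy$ on the pairs $(s,y)$.

The Fourier transform of $\psi_s$ is supported on a half-line. By the F.~and M.~Riesz theorem, $\psi_s$ is therefore either identically zero, in which case we omit it, or non-zero almost everywhere. We may write $\ell\psi_s=(R_s+iI_s)\psi_s$ with real $R,I\in L^2(p)$. By (\ref{sol}),
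\[
\|(\hat\alpha(t)-\mu)\psi\|^2=\int\bigl[(A+R-\mu)^2+I^2\bigr]\,dp .
\]
Minimizing over $\mu$ gives
\begin{equation}
\sigma^2(\hat\alpha(t))={\rm Var}_p\bigl(A(t)+R\bigr)+\sigma_*^2,\qquad
\sigma_*^2=\sum_s\int\frac{({\rm Im}\,\bar\psi_s\,\ell\psi_s)^2}{|\psi_s|^2}\,dy . \label{split}
\end{equation}
The dispersion is infinite if $A(t)\notin L^2(p)$. Time and the potential enter only the first term.

Let $\bar y_s$ be the mean of $y$ in the sector $s$, and put
\begin{equation}
\Delta^2=\sum_s\int(y-\bar y_s)^2|\psi_s|^2dy. \label{delta}
\end{equation}
On $\mathcal D$ we have $[Y,\ell]=i/(3k)$, and therefore
\[
\int s(y-\bar y_s)\,I\,dp=\sum_s s\,{\rm Im}\,\langle(Y-\bar y_s)\psi_s,\ell\psi_s\rangle=\tfrac16\langle|k|^{-1}\rangle .
\]
The Cauchy--Schwarz inequality now shows that, \emph{for every potential, packet and time,}
\begin{equation}
\sigma(\hat\alpha(t))\ge\sigma_*\ge\frac{\langle|k|^{-1}\rangle}{6\Delta}>0. \label{bound}
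\end{equation}

As an example, take the packets of \cite{ck}, $c\propto\exp(ik\phi_0-\gamma k^2-1/k^2)$ with $\gamma=1$ or $600$. Put $z=4\sqrt\gamma$ and $k^2=\gamma^{-1/2}e^\theta$. The density of $\theta$ is proportional to $e^{\theta/2-z\cosh\theta}$, so
\[
\langle e^\theta\rangle=\langle e^{-2\theta}\rangle=K_{3/2}(z)/K_{1/2}(z)=1+1/z .
\]
A density $e^{-U}$ with $U''\ge z$ has variance at most $1/z$ \cite{bl}. Hence the free-field dispersion $\sigma_0=\sigma(\ell)$ is at most $1/(6\sqrt z)$. Moreover,
\[
\Delta^2=\int(\partial_k|c|)^2dk+\sigma_0^2=\gamma\Bigl(4+\frac3z\Bigr)+\sigma_0^2,\qquad
\langle|k|^{-1}\rangle\ge\langle k^2\rangle^{-1/2}=\frac{\gamma^{1/4}}{\sqrt{1+1/z}} .
\]
For $\gamma=1$ this gives $\sigma\ge0.068$ and $\sigma\ge0.82\,\sigma_0$. For $\gamma=600$ it gives $\sigma\ge0.0166$ and $\sigma\ge0.99\,\sigma_0$. No potential can ever reduce the dispersion of the second packet by more than one percent.

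\medskip\noindent{\it The bound $\sigma_*$ is optimal.}
Fix $t_0>0$. By (\ref{split}), we need potentials for which $A(t_0)$ approximates $-R$ in $L^2(p)$, up to a constant. Choose real $W_\pm\in C_c^\infty$, and for large $H$ put
\[
V=\frac{H^2}2+\frac H{t_0}W,\qquad W(\phi)=\sum_sW_s(\phi+sb),\qquad b=\tfrac13\ln\tfrac{3H}2 .
\]
These potentials are bounded and have $T_V=\infty$. For $W=0$, the classical solution is
\[
w^H_s=H\coth\tfrac{3Ht}2,\qquad w^H_{-s}=H\tanh\tfrac{3Ht}2,\qquad \Phi_s^H=y-sb+\tfrac s3\ln\tanh\tfrac{3Ht}2,
\]
and $A^H$ does not depend on $(s,y)$.

In general, $F_\pm$ lie between $\frac32(H-C)^2$ and $\frac32(H+C)^2$. Apply scalar comparison to the equations for $1/w_s$ and $w_{-s}$, both of which vanish at $t=0$. The $H$-derivatives of $w^H_\pm$ are bounded, so $d_\pm=w_\pm-w_\pm^H=O(1)$, uniformly in $t$, $y$ and $H$. For $t\ge H^{-1/2}$, the Riccati equations then read
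\[
\dot d_\pm=-3Hd_\pm+\frac H{t_0}(3W\mp W')(\Phi_s)+O(1).
\]
Divide by $3H$ and integrate. Uniformly in $y$ and $t\le t_0$,
\begin{align*}
A_s&=A^H+\frac1{t_0}\int_0^tW(\Phi_s)\,d\tau+O(H^{-1/2}),\\
\Phi_s&=\Phi_s^H-\frac1{3t_0}\int_0^tW'(\Phi_s)\,d\tau+O(H^{-1/2}).
\end{align*}

Suppose $W_s$ is constant near $y$. For large $H$, $W$ is then constant near $y-sb$. Gronwall's inequality gives $\Phi_s=y-sb+O(H^{-1/2})$ for $H^{-1/2}\le t\le t_0$, and hence
\[
A_s(t_0,y)-A^H(t_0)\to W_s(y).
\]
For all other $y$, this difference is bounded in modulus by $\max_s\sup|W_s|+o(1)$.

Now approximate $-R_s$ in $L^2(p)$ by compactly supported step functions. Let $W_s$ be these functions with the jumps smoothed over intervals of small $p$-measure. Then take $H$ large. The first term of (\ref{split}) becomes arbitrarily small, which \emph{completes the proof of (\ref{main}).}

\medskip\noindent{\it The scale factor does not concentrate in probability.}
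A lower bound on a variance could be due to rare large deviations. We show that this is not the case here.

For $\chi\in C_c^\infty$, the commutator $[\ell,\chi(y)]$ has a kernel proportional to $\hat\chi(k-k')\ln|k/k'|$. It is Hilbert--Schmidt, because $\int\ln^2|1+\xi/k|\,dk={\rm const}\,|\xi|$.

Define $\alpha_0=\ell+A$ on the functions in the domain of $\ell$ with compact support in $y$. If $f$ is in the domain of $\alpha_0^*$, then $\chi f$ is in the domain of $\alpha_0$, and
\begin{equation}
\alpha_0\chi f=\chi\alpha_0^*f+[\ell,\chi]f. \label{comm}
\end{equation}
Take $\chi(y/j)$ with $\chi(0)=1$ and let $j\to\infty$. Dilations change $\ell$ only by a constant, so the commutators are dilates of a single compact operator and tend strongly to zero. Hence $\alpha_0$ is essentially self-adjoint, and $\hat\alpha(t)$ has a definite probability distribution.

Since $I\ne0$, we can choose real $\chi_s\in C_c^\infty$ with $|\chi_s|\le1$ and $\epsilon=\frac12\int\chi I\,dp>0$. The bounded operator $\Gamma=i[\ell,\chi]$ then has $\langle\psi,\Gamma\psi\rangle=4\epsilon$.

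Let $f$ be the spectral projection of $\psi$ onto $|\hat\alpha(t)-\mu|\le\epsilon$. By (\ref{comm}),
\[
|\langle f,\Gamma f\rangle|=2\,|{\rm Im}\langle\chi f,(\hat\alpha-\mu)f\rangle|\le2\epsilon .
\]
The two expectations of $\Gamma$ differ by at most $2\|\Gamma\|\,\|\psi-f\|$. Therefore
\begin{equation}
{\rm Prob}\bigl(|\hat\alpha(t)-\mu|>\epsilon\bigr)\ge\epsilon^2/\|\Gamma\|^2\qquad\text{for all }V,\ t,\ \mu, \label{prob}
\end{equation}
where $\epsilon$ and $\Gamma$ depend only on the packet. If $n>0$ and $\langle\hat a^n\rangle$ is finite, the choice $e^{n\mu}=\langle\hat a^n\rangle$ gives
\[
\sigma(\hat a^n)/\langle\hat a^n\rangle\ge(1-e^{-n\epsilon})\,\epsilon/\|\Gamma\| .
\]
The relative dispersions of the scale factor and of the volume are thus also bounded away from zero.

\medskip\noindent{\it The quadratic potential.}
Let $V=m^2\phi^2/2$. Rescaling time and reflecting the field give
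\[
A_s(t,y)=\mathcal A(mt,\zeta)-\tfrac13\ln m,\qquad \zeta=sy-\tfrac13\ln m,
\]
where $\mathcal A$ is the solution for $m=s=1$. For that solution, $h^2=u^2+\phi^2$ and $\dot u=-3hu-\phi$. All constants below are independent of $\zeta$.

While $u\ge1$, we have $-\dot u\ge2hu$. So $u$ reaches $1$ at some time $t_1$. With $h_1=h(t_1)$,
\[
t_1\le\int_1^\infty\frac{du}{2u\max(u,h_1)}=\frac{1+\ln h_1}{2h_1}\le\frac12 .
\]
The quantity $3\mathcal A+\ln 3u$ starts from zero and has derivative $-\phi/u$. Up to $t_1$ it changes by at most $\int_1^\infty du/(2u^2)$, so $\mathcal A(t_1)=O(1)$. By (\ref{qz}), $|\dot Z|\le1/3$ on the same interval. Hence $\phi_1=\phi(t_1)$ obeys
\[
\bigl|\phi_1+\tfrac13\ln\tfrac32(1+h_1)-\zeta\bigr|\le t_1/3,\qquad h_1^2=1+\phi_1^2 .
\]
It follows that $h_1$ is comparable to $1+|\zeta|$, and that for large $|\zeta|$
\begin{equation}
\phi_1=\zeta-\tfrac13\ln\tfrac{3|\zeta|}2+O\bigl(|\zeta|^{-1}\ln|\zeta|\bigr). \label{phi1}
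\end{equation}

After $t_1$ we have $|u|\le1$, because $d|u|/dt\le-h(3|u|-1)$. Direct differentiation gives the two identities
\begin{align}
\frac d{dt}\Bigl(\frac1h-\frac{3\phi u}{2h^2}\Bigr)&=\frac32+\frac{9\phi u}{2h}\Bigl(1-\frac{2u^2}{h^2}\Bigr),\label{id1}\\
\dot E&=-\frac{3\phi u}{h^2}\,\dot h,\qquad E=3\mathcal A+2\ln h+\frac{3\phi u}h+\frac92\phi^2 .\label{id2}
\end{align}

The last term of (\ref{id1}) is at most $\frac92|u|$ in modulus, and $\int_{t_1}^\infty u^2dt\le h_1/3$. Hence $|1/h-3t/2|\le C\sqrt{h_1t}$ for $t\ge1$. Together with $1/(3t)\le h\le h_1$, this gives
\begin{equation}
th\to\tfrac23,\qquad \tfrac13\le th\le Ch_1^2\quad(t\ge1). \label{th}
\end{equation}

In (\ref{id2}) we have $|\phi u|/h^2\le\min(1,1/h)$, and $h$ is monotone. The total variation of $E$ after $t_1$ is thus at most $3(1+\ln h_1)$. Also $E(t_1)=\frac92\phi_1^2+O(1+\ln h_1)$. Consequently, $\mathcal A-\frac23\ln t$ is bounded by $C(1+\zeta^2)$ for $t\ge1$ and has a limit $\mathcal N(\zeta)$. By (\ref{phi1}),
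\begin{equation}
\mathcal N(\zeta)=\tfrac32\bigl(\zeta-\tfrac13\ln\tfrac{3|\zeta|}2\bigr)^2+O(\ln|\zeta|),\qquad|\zeta|\to\infty. \label{N}
\end{equation}
Dominated convergence in (\ref{split}) shows that \emph{for every mass and every packet the dispersion has a finite, positive limit:}
\begin{equation}
\sigma_\infty^2=\sigma_*^2+{\rm Var}_p\bigl[\mathcal N(sy-\tfrac13\ln m)+R_s(y)\bigr]. \label{sinf}
\end{equation}

In chaotic inflation the packet is $e^{-ik\phi_0}c(k)$, with $\phi_0$ large and $H_0=m\phi_0$ fixed. The phase translates $y$ by $\phi_0$. For $|y|\le\sqrt{\phi_0}$, equation (\ref{N}) gives
\[
\mathcal N\bigl(s(y+\phi_0)-\tfrac13\ln m\bigr)=\tfrac32\phi_0^2+3\phi_0\bigl(y-\tfrac s3\ln\tfrac{3H_0}2\bigr)+O(y^2+\ln\phi_0).
\]
The other values of $y$ contribute less than any inverse power of $\phi_0$, since $\psi_s$ are Schwartz functions. Therefore
\begin{equation}
\sigma_\infty=3\phi_0\;\sigma\Bigl(i\partial_k+\frac{{\rm sgn}\,k}3\ln\frac{2|k|}{H_0}\Bigr)+O(\ln\phi_0), \label{large}
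\end{equation}
where the dispersion on the right is evaluated in $c$. The height of the plateau grows linearly with the initial field.

\section{Condition for a decrease of the dispersion}\label{s4}

Consider a massless field together with a prescribed smooth density $\rho\ge0$ depending on the scale factor. Put $v=e^{3\alpha}$ and $Q(v)=2v^2\rho$. We assume that $\rho$ is non-increasing and $Q$ is non-decreasing, which is the dominant energy condition. The model of \cite{ck} has $\rho=V_0/(1+\beta v)$.

The initial values of $\alpha$, $h$ and $u$ are functions of $k$, and $\phi$ itself does not enter the equations. So $\hat\alpha(t)$ is a function of $k$ in either realization. In the limit of vanishing initial scale factor it is determined by
\begin{equation}
3t=\int_0^{v}\frac{dv'}{\sqrt{k^2+Q(v')}},\qquad h=\frac{\sqrt{k^2+Q(v)}}v . \label{quad}
\end{equation}
Here $v\to\infty$ as $t\to\infty$, $h$ decreases, and $h\ge1/(3t)$.

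Let $\Omega=k^2/(k^2+Q)=k^2/(vh)^2$. Differentiating (\ref{quad}) with respect to $k$ gives
\begin{equation}
J\equiv\frac{\partial\ln v}{\partial\ln|k|}=3h\int_0^t\Omega\,d\tau>0. \label{J}
\end{equation}
The dispersion is expressed through $J$ as
\begin{equation}
\sigma^2=\frac1{18}\iint\Bigl(\int_{|k'|}^{|k|}J(t,\kappa)\,\frac{d\kappa}\kappa\Bigr)^2|c(k)|^2|c(k')|^2\,dk\,dk'. \label{varJ}
\end{equation}
Integrating the identity $d(\Omega/h)=-6\Omega\,dt+3\Omega\,d(1/h)$, we obtain
\begin{equation}
2J+\Omega=3h\int_0^t\Omega\,d(1/h). \label{avg}
\end{equation}
The right side is three times an average of $\Omega$. Hence $J\le3/2$, and the limit $t\to\infty$ may be taken inside (\ref{varJ}).

If $\rho(\infty)>0$, then $h$ has a positive limit, and so does $J$ by (\ref{J}). If $\rho(\infty)=0$, then $1/h\to\infty$, and (\ref{avg}) gives $J\to k^2/(k^2+Q(\infty))$. Thus, \emph{for any packet,}
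\begin{equation}
\sigma(\hat\alpha(t))\to0\quad\Longleftrightarrow\quad \rho\to0\ \text{ and }\ v^2\rho\to\infty\quad\text{as }v\to\infty. \label{crit}
\end{equation}
For $t\ge1$, equation (\ref{J}) also gives $J\ge t^{-1}\int_0^1\Omega\,d\tau$. So \emph{the decay is never faster than $1/t$.}

This rate is attained when $\rho\sim\rho_0v^{-n/3}$ with $0<n<4$. In that case (\ref{quad}) gives $th\to2/n$, and $\int_0^\infty\Omega\,dt$ converges. The ratio $(k^2+Q)/(1+Q)$ lies between $1$ and $k^2$, so $tJ$ is bounded by a polynomial in $|k|$ and $1/|k|$. Dominated convergence gives
\begin{equation}
t\,\sigma(\hat\alpha(t))\to\frac2n\,\sigma(\mathcal T(k)),\qquad
\mathcal T(k)=\frac13\int_0^\infty\Bigl(\frac1{\sqrt{1+Q}}-\frac1{\sqrt{k^2+Q}}\Bigr)dv. \label{rate}
\end{equation}

The model of \cite{ck} is the case $n=3$. Negative spatial curvature acts as $\rho=\frac12v^{-2/3}$, which is the case $n=2$. An open Universe with a massless field therefore loses its dispersion at the fastest possible rate, with no modification of general relativity.

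\section{Measurements and interpretation}\label{s5}

By (\ref{sol}), the field, its velocity and the Hubble rate at all times are functions of $Y$ and $S$. They commute and have a joint probability distribution, namely that of the classical histories weighted by $p$. The scale factor does not share this property, because of the term $\ell$. In Hall's interpretation \cite{hall}, the quantity
\[
\sigma_*=\min_{f\ {\rm real}}\|(\hat\alpha(t)-f_S(Y))\psi\|
\]
is the error of the best estimate of $\hat\alpha$ from the entire local history. A potential can only add a function of that history to $\hat\alpha$, so it cannot reduce this error.

This also explains why two models that both end as dust behave differently. In the model of section \ref{s4}, the final mass $V_0/\beta$ is a number, and all values of $k$ lead to the same expansion up to a time shift. For the quadratic potential the final mass is proportional to $|k|$ along each classical history, and the initial spread is retained.

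In \cite{ck} the dispersion was related to a broadening of spectral lines. The ratio of that width to the mean red shift is $\sigma(\hat h)/\langle\hat h\rangle$. For the quadratic potential, (\ref{th}) and dominated convergence give $th\to2/3$ in $L^2(p)$, so this ratio tends to zero. The large dispersion (\ref{large}) therefore does not imply a late-time relative dispersion of the Hubble rate.

\section{Conclusion}

The quasi-Heisenberg equations of the flat one-field model have the exact solution (\ref{sol}). The persistence of the dispersion, found numerically in \cite{ck}, holds for this solution for every potential (\ref{class}) and every packet in $\mathcal D$, with the optimal constant $\sigma_*$. The dispersion can be small if the packet is so prepared, but no potential drives it to zero. For the quadratic potential its final value is given by (\ref{sinf}) and (\ref{large}). For a prescribed density, its decay is decided by (\ref{crit}).

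The scope of these results is as follows. Convergence from a finite initial scale factor has been proved non-perturbatively for bounded potentials and $t<T_V$, and order by order for polynomial ones. In the glued realization, the bound has been established only up to the error (\ref{glue}), which is not uniform in time or in the potential. Models with several fields are not covered, since their data at the singularity do not commute.

\end{document}
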